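\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal monotonicity and Lipschitz testing over hypergrids\\
under Markov random fields, up to the uniqueness threshold}
\author{Claude}
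\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty and Seshadhri showed that monotonicity and the Lipschitz property of functions $f:[k]^n\to\RR$ can be tested with $O(\eps^{-1}n\log k)$ queries under the uniform distribution. The bound was later extended to product distributions, while arbitrary distributions require exponentially many queries. We prove the same bound for dependent coordinates. Let distance be measured under an unknown pairwise Markov random field with maximum degree $\Delta$ and interaction strength $\theta$. (For the Ising model with coupling $J$, the strength is $\tanh|J|$.) If $(\Delta-1)\theta\le 1-\delta$ for a fixed $\delta>0$, every bounded-derivative property has a non-adaptive, one-sided tester making $O(\eps^{-1}n\log k)$ queries. The threshold $(\Delta-1)\theta=1$, which is the tree uniqueness threshold, is exact. At the threshold, our tester makes $\eps^{-1}n^{O(1)}\log k$ queries. Above it, every non-adaptive tester needs $2^{\Omega(n)}$ samples or queries, with $\log k=O(n)$. The proof extends the self-avoiding walk analysis of correlation decay from expectations to nonlinear projections, and reduces hypergrids to hypercubes by a needle decomposition.
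\end{abstract}

\section{Introduction}\label{sec:intro}

Monotonicity and the Lipschitz property of functions $f:[k]^n\to\RR$ are both bounds on discrete derivatives. In general, fix numbers $-\infty\le\alpha_i(a)<\beta_i(a)\le\infty$ for $i\in[n]$ and $a\in[k-1]$. Let $\cP_i$ be the set of functions with
\[
\alpha_i(x_i)\le f(x+e_i)-f(x)\le\beta_i(x_i)\qquad\text{whenever }x_i<k .
\]
Then $\cP=\bigcap_i\cP_i$ is a \emph{bounded-derivative property}. Constant bounds give the $(\alpha,\beta)$-Lipschitz property. Monotonicity is the case $(0,\infty)$, and being $c$-Lipschitz is the case $(-c,c)$.

Given a distribution $\mu$ on $[k]^n$, the distance of $f$ to $\cP$ is $\eps_f=\min_{g\in\cP}\mu(f\ne g)$. A \emph{tester} for a class of distributions receives independent samples from an unknown member $\mu$ of the class, and may query $f$ anywhere. With probability at least $2/3$, it must accept if $f\in\cP$ and reject if $\eps_f>\eps$. It is \emph{one-sided} if it never rejects a member of $\cP$. It is \emph{non-adaptive} if it chooses its queries after seeing the samples but before seeing any value of $f$.

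The main theorem of Chakrabarty and Seshadhri~\cite{CS13} gives a non-adaptive, one-sided $O(\eps^{-1}n\log k)$-query tester for every $(\alpha,\beta)$-Lipschitz property under the uniform distribution. Chakrabarty, Dixit, Jha and Seshadhri~\cite{CDJS} extended it to all bounded-derivative properties and all product distributions. Some assumption on $\mu$ is needed, since arbitrary distributions require $2^{\Omega(n)}$ queries~\cite{HK}. We determine how much dependence the theorem can tolerate in the standard model of local dependence.

\begin{definition}\label{def:field}
Let $0\le\theta<1$. A \emph{$(\Delta,\theta)$-field} is a distribution on $[k]^n$ of the form
\[
\mu(x)\propto\prod_{i\in[n]}w_i(x_i)\prod_{ij\in\Gamma}w_{ij}(x_i,x_j),
\]
where $\Gamma$ is a graph on $[n]$ of maximum degree at most $\Delta$, all weights are positive, and
\[
\frac{w_{ij}(a,b)\,w_{ij}(a',b')}{w_{ij}(a,b')\,w_{ij}(a',b)}\le\Big(\frac{1+\theta}{1-\theta}\Big)^2\qquad\text{for all }a,a',b,b'.
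\]
\end{definition}

The weights $w_i$ are unrestricted, so $\theta=0$ gives the product distributions of full support. For $k=2$ we get the Ising models with arbitrary external fields and couplings of either sign satisfying $\tanh|J_{ij}|\le\theta$. Their tree uniqueness threshold is $(\Delta-1)\theta=1$; see~\cite{MS}.

\begin{theorem}\label{thm:main}
Let $\Delta\ge3$ and $(\Delta-1)\theta\le1-\delta$ with $\delta\ge0$. Every bounded-derivative property of functions $f:[k]^n\to\RR$ has a non-adaptive, one-sided tester for $(\Delta,\theta)$-fields that makes
\[
O\big(\min(1/\delta,\,n)^6\cdot\eps^{-1}n\log k\big)
\]
queries. The implied constant is absolute, and the queries do not depend on the property.
\end{theorem}

The theorem of~\cite{CS13} is contained in the case $\delta=1$. The range of $\theta$ cannot be enlarged, even if we allow two-sided error and any polynomial in $n\log k$.

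\begin{theorem}\label{thm:lower}
Fix $\Delta\ge3$ and $\theta<1$ with $(\Delta-1)\theta>1$. For infinitely many $n$, there is $k=2^{O(n)}$ such that every non-adaptive monotonicity tester for $(\Delta,\theta)$-fields on $[k]^n$ with $\eps=1/3$ uses $2^{\Omega(n)}$ samples or queries. The same holds for the Lipschitz property.
\end{theorem}

Our method also covers distributions with no graph structure and with interactions of any order. For positive $\mu$ and $i\ne j$, let $r_{ij}$ be the maximum of $\mu(x)\mu(z)/(\mu(y)\mu(y'))$ over all rectangles parallel to the axes $i,j$, where $x,z$ and $y,y'$ are the pairs of opposite corners. The \emph{interaction matrix} $A$ has entries $A_{ij}=\tanh(\frac14\ln r_{ij})$ and zero diagonal. Let $\lambda(\mu)$ be its largest eigenvalue.

\begin{theorem}\label{thm:general}
Let $\lambda<1$. Every bounded-derivative property has a non-adaptive, one-sided tester for the distributions with $\lambda(\mu)\le\lambda$ that makes $O((1-\lambda)^{-1}\eps^{-1}n\log k)$ queries.
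\end{theorem}

Both upper bounds come from a dimension reduction theorem. Let $\eps_{f,i}=\min_{g\in\cP_i}\mu(f\ne g)$ be the cost of repairing $f$ in direction $i$ alone.

\begin{theorem}\label{thm:dimred}
For every bounded-derivative property and every $f$, we have $\eps_f\le4\kappa\sum_{i=1}^n\eps_{f,i}$, where
\begin{enumerate}
\item[(a)] $\kappa=\min(\delta^{-6},42n^6)$ if $\mu$ is a $(\Delta,\theta)$-field with $\Delta\ge3$ and $(\Delta-1)\theta\le1-\delta\le1$;
\item[(b)] $\kappa=e^{4\theta/(1-\theta)}$ if $\mu$ is a $(2,\theta)$-field;
\item[(c)] $\kappa=1/(1-\lambda(\mu))$ if $\lambda(\mu)<1$.
\end{enumerate}
\end{theorem}

Part (b) gives $O(\eps^{-1}n\log k)$-query testers for Markov chains of any fixed strength $\theta<1$.

\begin{remark}
For fixed $\delta>0$, Theorem~\ref{thm:main} is optimal. Under the uniform distribution, monotonicity already requires $\Omega(\eps^{-1}\log(\eps k^n))$ queries~\cite{CS14,Bel}, which matches our bound for $\eps\ge k^{-n/2}$. We do not claim that the exponent $6$ is optimal. Above the threshold, we prove nothing about adaptive testers, and for $k=2$ we show only that dimension reduction fails (Claim~\ref{clm:far}).
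\end{remark}

\subsection{Previous work}

Monotonicity testing began with~\cite{EKKRV,GGLRS,DGLRRS}, and Lipschitz testing with Jha and Raskhodnikova~\cite{JR}. Halevy and Kushilevitz~\cite{HK} studied arbitrary unknown distributions. They gave a tester with $O(\eps^{-1}(2\log k)^n)$ queries, as well as the exponential lower bound mentioned above. Product distributions were considered by Ailon and Chazelle~\cite{AC} and, with applications to privacy, by Dixit et al.~\cite{DJRT}. The closest result to ours is the dimension reduction theorem of~\cite{CDJS}, which is Theorem~\ref{thm:dimred} for product distributions, with $\kappa=1$. Chen, Ferreira Pinto, Harms and Servedio~\cite{CFHS} recently studied testers that may abstain when their distributional assumption fails. We know of no published tester with polynomially many queries for the distributions in Theorem~\ref{thm:main}.

Our central inequality on the hypercube is a directed $L^2$ Poincar\'e inequality. For monotonicity under the uniform measure it is due to Fei and Ferreira Pinto~\cite{FF}. The use of a gradient flow to prove such inequalities comes from that paper and from Ferreira Pinto~\cite{Fer}.

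We also adapt several tools from the study of spin systems: Dobrushin's contraction argument~\cite{Dob}, the passage from contraction to a spectral gap~\cite{Chen}, Birkhoff's contraction coefficient~\cite{Bir}, and Weitz's self-avoiding walk recursion~\cite{Wei}. Their combination follows the pattern of spectral independence~\cite{ALO,CLV}. Lemma~\ref{lem:ising} is modeled on the localization schemes of Chen and Eldan~\cite{CE}, which have been used at the uniqueness threshold in~\cite{CCYZ,CJMYZ}. Needle decompositions go back to Lov\'asz and Simonovits~\cite{LS}, and were applied to Ising models by Eldan, Koehler and Zeitouni~\cite{EKZ}. We prove the nonlinear versions that we need from scratch.

\section{The Proof Roadmap}\label{sec:roadmap}

The tester samples a point and performs a binary search along a random axis-parallel line through it. Its rejection probability is at least $\frac1n\sum_i\eps_{f,i}$ for every $\mu$, so the work lies in Theorem~\ref{thm:dimred}. The arguments of~\cite{CS13,CDJS} rewire a matching of violated pairs by sliding pairs along an axis. This uses the fact that parallel lines carry the same conditional distribution, which fails for dependent coordinates.

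\subsection{Projections in place of matchings}

We choose $g\in\cP$ close to $f$ in a smoothed $L^1$ sense. The constraints that $g$ satisfies with equality form a partial order, and $g$ can be perturbed inside $\cP$ by any order-preserving function. After truncating $f-g$, dimension reduction becomes a statement about $L^2$ distances: the squared distance to the order-preserving functions should be at most $\kappa$ times the sum of the corresponding squared distances in the $n$ directions. If ``order-preserving'' were replaced by ``constant'', this would be the spectral gap inequality for Glauber dynamics. Conditional expectations must now be replaced by projections onto convex cones.

\subsection{Following self-avoiding paths}

On the hypercube, fix a coordinate $l$ and project on each of the two halves separately. The halves carry different measures, so this can create violations in direction $l$. For an Ising measure, the two measures differ only in the external fields at the neighbors of $l$. We change these fields one at a time. Our main technical lemma says that the change at a neighbor $m$ moves the projection by at most $\theta$ times a similar violation in direction $m$, with $l$ now deleted. Iterating gives a sum over self-avoiding paths, which converges when $(\Delta-1)\theta<1$.

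This is a bound in the supremum norm. A gradient flow turns it into an $L^2$ bound, with convexity taking the place of the spectral theorem. We then decrease all couplings continuously to zero and integrate the loss.

\subsection{Reaching the hypergrid}

If a coordinate takes three or more values, we can reweight them in a way that leaves the projection unchanged. Doing so repeatedly writes $\mu$ as a sum of measures, each supported on a grid with at most two values per coordinate. Reweighting a single coordinate does not affect the interactions. Hence the hypercube inequality transfers to $[k]^n$ with the same constant.

\section{The Projection Framework}\label{sec:framework}

Until \S\ref{sec:grid}, the domain is a hypercube $\{0,1\}^V$.

\begin{definition}
A \emph{tight graph} $G$ is a set of arcs, each an orientation of a hypercube edge, with two properties. No edge is oriented both ways. Whenever $x\to y\to z$, we also have $x\to y'\to z$, where $y'$ is the fourth corner of the square through $x,y,z$.
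\end{definition}

Consecutive steps of a path can be exchanged, so a directed path uses each direction at most once. An \emph{up-set} is a set that no arc leaves, and a \emph{down-set} is a set that no arc enters. A set is \emph{convex} if it is the intersection of an up-set and a down-set. The graph $G[C]$ keeps all points, but only the arcs with both ends in $C$. It is tight when $C$ is convex. The restriction of $G$ to a face is also tight.

Fix a positive measure $\nu$, not necessarily normalized, and use the inner product of $L^2(\nu)$. Sums with no stated range run over all points. For $S\subseteq V$ and a real function $\psi$, we define the following.
\begin{itemize}
\item $K_S$: the cone of functions that are nondecreasing along all arcs with direction in $S$.
\item $T_S\psi$: the nearest point to $\psi$ in $K_S$.
\item $Q_S(\psi)=\|\psi-T_S\psi\|^2$.
\item $\viol_i(\psi)$: the least $v\ge0$ such that $\psi(x)\le\psi(y)+v$ for all arcs $x\to y$ in direction $i$. These numbers form a vector $\viol(\psi)$.
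\end{itemize}
We drop the subscript when $S=V$, and add superscripts to specify the graph or the measure. On each face obtained by fixing the coordinates outside $S$, the map $T_S$ is the full projection for the restricted graph and measure.

Let $g=T\psi$. If $u$ is nondecreasing along every arc on which $g$ is constant, then $g+hu\in K$ for small $h>0$. Therefore
\begin{equation}\label{eq:opt}
\ip{\psi-g}{u}\le0 .
\end{equation}
Equality holds if $u$ is constant on all these arcs. In particular, \eqref{eq:opt} applies to $u=g'-g$ for every $g'\in K$.

\begin{proposition}\label{prop:compare}
If $L$ is a down-set and $\psi\le\psi'+c$ on $L$ for a constant $c$, then $T^G\psi\le T^{G[L]}\psi'+c$ on $L$. The same holds for up-sets with both inequalities reversed.
\end{proposition}

\begin{proof}
Projections commute with adding constants, so let $c=0$. Put $g=T^G\psi$, $g'=T^{G[L]}\psi'$ and $u=\max(g-g',0)\one_L$. Then $g-u\in K^G$ and $g'+u\in K^{G[L]}$. By~\eqref{eq:opt}, $\ip{\psi-g}{u}\ge0\ge\ip{\psi'-g'}{u}$. Hence $\|u\|^2=\ip{g-g'}{u}\le\ip{\psi-\psi'}{u}\le0$. For up-sets, reverse the arcs and negate the functions.
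\end{proof}

\subsection{From violations to distances}

\begin{lemma}\label{lem:flow}
Let $S_1,\dots,S_m\subseteq V$ and $c_1,\dots,c_m>0$. Let $B$ be a nonnegative matrix with spectral radius $\rho$. Suppose that $\sum_jc_j\,\viol(T_{S_j}\psi)\le B\,\viol(\psi)$ entrywise for all $\psi$. Then, for all $\psi$,
\[
\sum_jc_j\big(Q(\psi)-Q_{S_j}(\psi)\big)\le\rho\,Q(\psi).
\]
\end{lemma}

\begin{proof}
Let $c=\sum_jc_j$. We may assume $\rho<c$. Take $\rho'\in(\rho,c)$ and put $\gamma=c-\rho'$. The row vector $y=\sum_{r\ge0}\one^{\top}(B/\rho')^r$ is positive and satisfies $yB\le\rho'y$. Define
\[
\Phi(\psi)=y\cdot\viol(\psi),\qquad N(\psi)=\Big(\sum_jc_jQ_{S_j}(\psi)\Big)^{1/2}.
\]
Both functions are convex and Lipschitz. It suffices to prove $\gamma Q\le N^2$, and then let $\rho'$ decrease to $\rho$.

Starting from any $\psi_0$, solve
\[
\dot\psi_t=\sum_jc_j(T_{S_j}\psi_t-\psi_t).
\]
The right side is Lipschitz, so there is a unique solution for all times. For $0<h\le1/c$, convexity and the hypothesis give
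\[
\Phi(\psi_t+h\dot\psi_t)\le(1-hc)\Phi(\psi_t)+h\sum_jc_j\Phi(T_{S_j}\psi_t)\le(1-h\gamma)\Phi(\psi_t).
\]
Hence $\Phi(\psi_t)\le e^{-\gamma t}\Phi(\psi_0)$. Replacing each value $\psi(x)$ by the maximum of $\psi$ over the points that can reach $x$ gives a member of $K$, and changes no value by more than $\sum_i\viol_i(\psi)$. It follows that
\begin{equation}\label{eq:decay}
N(\psi_t)\le\sqrt{c\,Q(\psi_t)}=O(e^{-\gamma t}).
\end{equation}

If $N(\psi_0)=0$, the solution is constant, and~\eqref{eq:decay} gives $Q(\psi_0)=0$. Otherwise $N(\psi_t)>0$ for all $t$, by uniqueness. Let $\xi_t=\nabla N(\psi_t)$. Since $\nabla Q_S(\psi)=2(\psi-T_S\psi)$, the map $t\mapsto\xi_t$ is locally Lipschitz, and
\[
\dot\psi_t=-N(\psi_t)\,\xi_t,\qquad\frac{d}{dt}\ln N(\psi_t)=-\|\xi_t\|^2 .
\]
Convexity of $N$ gives $\ip{\xi_{t+h}-\xi_t}{\psi_{t+h}-\psi_t}\ge0$. Thus $\ip{\dot\xi_t}{\xi_t}\le0$ for almost every $t$, and $\|\xi_t\|$ is nonincreasing. If $\|\xi_t\|^2$ ever dropped below $\gamma$, then $N(\psi_t)$ would decay more slowly than~\eqref{eq:decay} allows. So $\|\xi_t\|^2\ge\gamma$ throughout, and
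\[
\|\dot\psi_t\|\le-\gamma^{-1/2}\,\frac{d}{dt}N(\psi_t).
\]
The trajectory has length at most $\gamma^{-1/2}N(\psi_0)$, and its limit lies in $K$ by~\eqref{eq:decay}. Therefore $\gamma Q(\psi_0)\le N(\psi_0)^2$.
\end{proof}

\section{The Structure of the Projections}\label{sec:structure}

Fix $l\in V$ and write points as $(b,z)$, where $b=x_l$ and $z\in\{0,1\}^{V-l}$. Let $\psi_b(z)=\psi(b,z)$ and $\nu_b(z)=\nu(b,z)$. For $b\in\{0,1\}$, put
\[
O_b=\{z:(b,z)\to(1-b,z)\}.
\]

\subsection{Preliminary observations}

\begin{proposition}\label{prop:overlap}
The set $\{b\}\times O_b$ is a down-set and $\{1-b\}\times O_b$ is an up-set. They induce the same arcs on $O_b$.
\end{proposition}

\begin{proof}
Let $z\in O_b$. An arc entering $(b,z)$ cannot have direction $l$, so it has the form $(b,z')\to(b,z)$. Completing the square with $(b,z)\to(1-b,z)$ shows that $z'\in O_b$ and $(1-b,z')\to(1-b,z)$. Arcs leaving $(1-b,z)$ are handled symmetrically.
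\end{proof}

These common arcs form a tight graph $H_b$ on $\{0,1\}^{V-l}$.

\begin{definition}
Let $\gap_l(G,\nu,\psi)$ be the least $\eta\ge0$ such that, for both values of $b$,
\[
T^{H_b,\nu_b}\psi_b\le T^{H_b,\nu_{1-b}}\psi_{1-b}+\eta\qquad\text{on }O_b .
\]
\end{definition}

\begin{proposition}\label{prop:gap}
We have
\[
\viol_l(T_{V-l}\psi)\le\gap_l(G,\nu,\psi)\le\viol_l(\psi)+\max_b\big\|T^{H_b,\nu_0}\psi_b-T^{H_b,\nu_1}\psi_b\big\|_\infty .
\]
\end{proposition}

\begin{proof}
Apply Propositions~\ref{prop:compare} and~\ref{prop:overlap} in each of the two faces. On $O_b$ they give $(T_{V-l}\psi)_b\le T^{H_b,\nu_b}\psi_b$ and $(T_{V-l}\psi)_{1-b}\ge T^{H_b,\nu_{1-b}}\psi_{1-b}$. This proves the first inequality. For the second, note that $\psi_b\le\psi_{1-b}+\viol_l(\psi)$ on $O_b$. By Proposition~\ref{prop:compare}, this inequality is preserved by $T^{H_b,\nu_{1-b}}$.
\end{proof}

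\subsection{The structure lemmas}

The next lemma bounds the effect of one external field. The exact factor $\theta$ is what lets us reach the uniqueness threshold.

\begin{lemma}\label{lem:field}
Let $\nu'(x)=r^{x_l}\nu(x)$ with $r>0$, and let $\theta=\tanh(\frac14|\ln r|)$. Suppose that $\gap_l(G[C],\nu,\psi)\le\eta$ for every convex set $C$. Then $\|T^{\nu}\psi-T^{\nu'}\psi\|_\infty\le\theta\eta$.
\end{lemma}

\begin{proof}
Let $g=T^\nu\psi$ and $g'=T^{\nu'}\psi$. The gaps are the same for $\nu$ and $\nu'$, so it suffices to prove $g-g'\le\theta\eta$. By exchanging the two values of coordinate $l$ and rescaling $\nu'$ if necessary, we may assume $r\ge1$. Then $r=(\frac{1+\theta}{1-\theta})^2$.

Suppose the bound fails. Then there are $t,t'$ with $\tau:=t-t'>\theta\eta$ such that the convex set $C=\{g>t\}\cap\{g'<t'\}$ is nonempty. We claim that
\begin{align}
\sum_L\nu\,(\psi-t)&>0&&\text{for every nonempty down-set $L\subseteq C$ of $G[C]$,}\label{eq:down}\\
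\sum_C\nu'\chi\,(\psi-t')&\le0&&\text{for every $\chi\ge0$ that is nondecreasing on $G[C]$.}\label{eq:up}
\end{align}
Indeed, if $g$ is constant on an arc whose head is in $C$, then its tail is in $C$. So~\eqref{eq:opt} applies to $g$ with $u=-\one_L$, and~\eqref{eq:down} follows because $g>t$ on $C$. Likewise, if $g'$ is constant on an arc whose tail is in $C$, then its head is in $C$. So~\eqref{eq:opt} applies to $g'$ with $u=\chi\one_C$, which gives~\eqref{eq:up}.

Let $O$ and $H$ be the set $O_0$ and the graph $H_0$ of the tight graph $G[C]$. On $O$, define
\[
p=T^{H,\nu_0}\psi_0-t,\qquad q=t'-T^{H,\nu_1}\psi_1 .
\]
By the equality case of~\eqref{eq:opt}, every function $F:\RR\to\RR$ satisfies
\begin{equation}\label{eq:average}
\sum_O\nu_0F(p)(\psi_0-t)=\sum_O\nu_0F(p)\,p,\qquad
\sum_O\nu_1F(q)(\psi_1-t')=-\sum_O\nu_1F(q)\,q .
\end{equation}
By Proposition~\ref{prop:overlap}, $\{0\}\times\{p<0\}$ is a down-set of $G[C]$. It is empty by~\eqref{eq:down} and~\eqref{eq:average}. In the same way, $\{1\}\times\{q<0\}$ is an up-set, and it is empty by~\eqref{eq:up} and~\eqref{eq:average}. Together with the hypothesis on the gap, this gives
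\[
p\ge0,\qquad q\ge0,\qquad p+q\le\eta-\tau .
\]

For $z\in O$, set
\[
\chi(0,z)=\max\Big(\frac1r,\frac{p(z)}{p(z)+\tau}\Big),\qquad
\chi(1,z)=\min\Big(1,\frac{q(z)+\tau}{r\,q(z)}\Big),
\]
where the second value is $1$ if $q(z)=0$. Let $R_b$ be the set of remaining points of $C$ with $x_l=b$. Set $\chi=1$ on $R_0$ and $\chi=1/r$ on $R_1$.

We check that $\chi$ is nondecreasing on $G[C]$. Its values lie in $[1/r,1]$, so arcs with tail in $R_1$ or head in $R_0$ cause no problem. By Proposition~\ref{prop:overlap}, every other arc lies inside $\{0\}\times O$, lies inside $\{1\}\times O$, or has the form $(0,z)\to(1,z)$. The first two cases hold because $p$ is nondecreasing and $q$ is nonincreasing on $H$. The third reduces to
\[
\frac{p}{p+\tau}\cdot\frac{q}{q+\tau}\le\Big(\frac{p+q}{p+q+2\tau}\Big)^2\le\Big(\frac{\eta-\tau}{\eta+\tau}\Big)^2\le\Big(\frac{1-\theta}{1+\theta}\Big)^2=\frac1r .
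\]
The first step uses the AM--GM inequality and the concavity of $s\mapsto s/(s+\tau)$.

Now~\eqref{eq:down} with $L=C$ and~\eqref{eq:up} give
\[
\sum_C\nu\,\big[(\psi-t)-r^{x_l}\chi\,(\psi-t')\big]>0 .
\]
On $R_0\cup R_1$, the bracket equals $-\tau$. By~\eqref{eq:average}, the remaining points contribute
\[
\sum_{z\in O}\nu_0\big[p-\chi(0,z)(p+\tau)\big]+\sum_{z\in O}\nu_1\big[r\chi(1,z)\,q-(q+\tau)\big]\le0 .
\]
This is a contradiction.
\end{proof}

An \emph{Ising measure} has the form $\nu(x)\propto\exp(\sum_{i<j}J_{ij}\sigma_i\sigma_j+\sum_ih_i\sigma_i)$, where $\sigma_i=2x_i-1$. The $J_{ij}=J_{ji}$ are its \emph{couplings} and the $h_i$ are its \emph{fields}. The weight of a sequence $i_0,\dots,i_s$ of distinct coordinates is $\prod_{j=1}^s\tanh|J_{i_{j-1}i_j}|$. Let $W^V_{li}$ be the total weight of such sequences in $V$ from $l$ to $i$, so that $W^V_{ll}=1$.

\begin{lemma}\label{lem:saw}
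For every Ising measure $\nu$, tight graph $G$, function $\psi$ and coordinate $l$,
\[
\viol_l(T_{V-l}\psi)\le\gap_l(G,\nu,\psi)\le\sum_{i\in V}W^V_{li}\,\viol_i(\psi).
\]
\end{lemma}

\begin{proof}
The first inequality is in Proposition~\ref{prop:gap}. We prove the second by induction on $|V|$. If $V=\{l\}$, the gap equals $\viol_l(\psi)$.

In general, $\nu_1/\nu_0$ is proportional to $\prod_{m\ne l}e^{4J_{lm}z_m}$. Pass from $\nu_0$ to $\nu_1$ by inserting these factors one at a time. Each intermediate measure is an Ising measure on $\{0,1\}^{V-l}$ with the original couplings. The arcs of $H_b[C]$ are arcs of $G$ in the face $x_l=b$. So for each intermediate measure and each convex $C$, the induction hypothesis bounds the gap of $\psi_b$ on $H_b[C]$ in direction $m$ by $\sum_{i\ne l}W^{V-l}_{mi}\viol_i(\psi)$. Apply Lemma~\ref{lem:field} to each factor, and then Proposition~\ref{prop:gap}:
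\[
\gap_l(G,\nu,\psi)\le\viol_l(\psi)+\sum_{m\ne l}\tanh|J_{lm}|\sum_{i\ne l}W^{V-l}_{mi}\viol_i(\psi)=\sum_iW^V_{li}\,\viol_i(\psi).\qedhere
\]
\end{proof}

\section{The Inequality on the Boolean Hypercube}\label{sec:cube}

Let $\kappa(\nu)$ be the least $\kappa\in[1,\infty]$ such that
\[
Q(\psi)\le\kappa\sum_{i\in V}Q_{\{i\}}(\psi)
\]
for every tight graph and every $\psi$. Each $Q_S$ is increasing and homogeneous in the measure. Hence
\begin{equation}\label{eq:perturb}
\kappa(\nu)\le\kappa(\nu')\cdot\frac{\max(\nu/\nu')}{\min(\nu/\nu')} .
\end{equation}

\begin{lemma}\label{lem:dobrushin}
If $\lambda(\nu)<1$, then $\kappa(\nu)\le1/(1-\lambda(\nu))$. In particular, $\kappa(\nu)=1$ for product measures.
\end{lemma}

\begin{proof}
On a face with free coordinates $i,j$, the measure $\nu$ is an Ising measure with $\tanh|J_{ij}|\le A_{ij}$. Lemma~\ref{lem:saw} on these faces gives $\viol_i(T_{\{j\}}\psi)\le\viol_i(\psi)+A_{ij}\viol_j(\psi)$ for $i\ne j$. Also $\viol_j(T_{\{j\}}\psi)=0$. Apply Lemma~\ref{lem:flow} to the singletons, with unit weights and $B=(|V|-1)I+A$. It gives $|V|Q-\sum_jQ_{\{j\}}\le(|V|-1+\lambda(\nu))Q$.
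\end{proof}

\begin{lemma}\label{lem:ising}
Let $\nu$ be an Ising measure whose nonzero couplings form a graph of maximum degree at most $\Delta$, where $\Delta\ge2$. If $\tanh|J_e|\le\theta$ for every edge $e$ and $(\Delta-1)\theta<1$, then
\[
\ln\kappa(\nu)\le\int_0^\theta\frac{2\Delta\,dt}{(1-t)(1-(\Delta-1)t)} .
\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $\kappa_s$ be the supremum of $\kappa(\cdot)$ over all Ising measures on cubes $\{0,1\}^U$, $U\subseteq V$, with couplings $sJ$ and arbitrary fields. We have $\kappa_0=1$. By~\eqref{eq:perturb}, $\ln\kappa_s$ is finite and Lipschitz in $s$. Define $J_*$ by $\tanh J_*=\theta$, and put
\[
t=\tanh(sJ_*),\qquad b(s)=2\Delta J_*\,\frac{1+t}{1-(\Delta-1)t}.
\]
We show that for small $h>0$,
\begin{equation}\label{eq:step}
\ln\kappa_s-\ln\kappa_{s-h}\le h\,b(s)+O(h^2).
\end{equation}
Here and below, implied constants may depend on $J$, $\Delta$ and $\theta$, but not on the fields, the tight graph or the function. Integrating~\eqref{eq:step} proves the lemma, since $dt=J_*(1-t^2)\,ds$.

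From now on, let $\nu$ be any measure in the definition of $\kappa_s$, with coordinate set $U$. Fix a tight graph and a function $\psi$. Let $e$ range over the edges inside $U$, and put $c_e=2|J_e|$.

\emph{Fixing the endpoints of an edge.} The function $T_{U\setminus e}\psi$ has violations only in the two directions $l\in e$. Apply Lemma~\ref{lem:saw} on each face where the other endpoint of $e$ is fixed. This gives $\viol_l(T_{U\setminus e}\psi)\le\sum_iW^U_{li}\viol_i(\psi)$, with $W^U$ defined by the couplings $sJ$. So Lemma~\ref{lem:flow} applies to the sets $U\setminus e$ with weights $c_e$ and $B=2\Delta J_*W^U$. Every row sum of $W^U$ is at most
\[
1+\sum_{j\ge1}\Delta(\Delta-1)^{j-1}t^j=\frac{1+t}{1-(\Delta-1)t}.
\]
We conclude that
\begin{equation}\label{eq:edges}
\sum_ec_e\,(Q-Q_{U\setminus e})\le b(s)\,Q .
\end{equation}

\emph{Splitting the measure.} For $e=ij$, let $I_e$ be the indicator of $J_e\sigma_i\sigma_j>0$. Let $w=\exp(-h\sum_ec_eI_e)$. Then $w\nu$ is an Ising measure with couplings $(s-h)J$, and
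\begin{equation}\label{eq:split}
w+h\sum_ec_eI_e=1+O(h^2).
\end{equation}
We estimate the following quantity from both sides:
\[
X=Q^{w\nu}(\psi)+h\sum_ec_e\sum\nu I_e\,(\psi-T_{U\setminus e}\psi)^2 .
\]
Let $\Xi=\sum_{i\in U}(\psi-T_{\{i\}}\psi)^2$. The first term of $X$ is at most $\kappa_{s-h}\sum w\nu\,\Xi$. The set $\{I_e=1\}$ is a union of two faces with free coordinates $U\setminus e$. So the inner sum for $e$ is at most $\kappa_s\sum\nu I_e\Xi$. Since $\kappa_s=(1+O(h))\kappa_{s-h}$, equation~\eqref{eq:split} gives
\begin{equation}\label{eq:upperX}
X\le(1+O(h^2))\,\kappa_{s-h}\sum_{i\in U}Q_{\{i\}} .
\end{equation}

For the lower bound, let $\phi=\psi-T\psi$. Write any member of $K$ as $T\psi+v$, so that $\sum\nu\phi v\le0$ by~\eqref{eq:opt}. Then
\[
\sum w\nu\,(\phi-v)^2\ge\sum w\nu\phi^2+\sum\nu\,\big[wv^2-2(w-1)\phi v\big]\ge\sum w\nu\phi^2-\sum\nu\,\frac{(w-1)^2}{w}\phi^2 .
\]
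Thus $Q^{w\nu}(\psi)\ge\sum w\nu\phi^2-O(h^2)Q$. Next, consider the four faces with free coordinates $U\setminus e$. On each of them, $\sum\nu\phi^2\ge\sum\nu(\psi-T_{U\setminus e}\psi)^2$, and the four differences add up to $Q-Q_{U\setminus e}$. Hence
\[
\sum\nu I_e\,(\psi-T_{U\setminus e}\psi)^2\ge\sum\nu I_e\phi^2-(Q-Q_{U\setminus e}).
\]
Using~\eqref{eq:edges} and~\eqref{eq:split}, we get $X\ge(1-h\,b(s)-O(h^2))Q$. Together with~\eqref{eq:upperX}, this proves~\eqref{eq:step}.
\end{proof}

\begin{corollary}\label{cor:ising}
Let $\nu$ be an Ising measure on at most $n$ coordinates, with maximum degree at most $\Delta$ and $\tanh|J_e|\le\theta$. If $\Delta=2$, then $\kappa(\nu)\le e^{4\theta/(1-\theta)}$. If $\Delta\ge3$ and $(\Delta-1)\theta\le1-\delta\le1$, then $\kappa(\nu)\le\min(\delta^{-6},42n^6)$.
\end{corollary}

\begin{proof}
For $\Delta=2$, the integral equals $4\theta/(1-\theta)$. For $\Delta\ge3$ and $\delta>0$, it equals
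\[
\frac{2\Delta}{\Delta-2}\ln\frac{1-\theta}{1-(\Delta-1)\theta}\le6\ln\frac1\delta .
\]
For the last bound, note that $\theta\le1/2$. So $\theta\le J_*\le\frac43\theta$ and $\Delta J_*\le2$. Multiply all couplings by $1-1/n$. The new strength is at most $\theta-(1-\theta^2)J_*/n\le\theta(1-\frac3{4n})$, so the previous bound applies with $\delta=\frac3{4n}$. The ratio in~\eqref{eq:perturb} is at most $e^{\Delta J_*}$. Hence $\kappa(\nu)\le e^2(4n/3)^6\le42n^6$.
\end{proof}

\section{Setting up for Hypergrids}\label{sec:grid}

We use the pseudo-distance of~\cite{CS13,CDJS}:
\[
\dd(x,y)=\sum_{i:\,x_i>y_i}\ \sum_{a=y_i}^{x_i-1}\beta_i(a)-\sum_{i:\,x_i<y_i}\ \sum_{a=x_i}^{y_i-1}\alpha_i(a)\ \in(-\infty,\infty].
\]
A function $g$ lies in $\cP$ iff $g(x)-g(y)\le\dd(x,y)$ for all $x,y$. It lies in $\cP_i$ iff this holds for all $x,y$ on a common line in direction $i$. Since $\alpha_i(a)<\beta_i(a)$, the triangle inequality holds, and $\dd(x,y)+\dd(y,x)>0$ for $x\ne y$. Moreover, $\dd(x,y)=\dd(x,z)+\dd(z,y)$ whenever each $z_i$ lies between $x_i$ and $y_i$.

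Fix $g\in\cP$, and write $x\sqsubseteq y$ if $g(x)-g(y)=\dd(x,y)$. The facts above show that $\sqsubseteq$ is a partial order, and that
\begin{equation}\label{eq:hybrid}
x\sqsubseteq y\ \text{ and }\ z_i\in\{x_i,y_i\}\text{ for all }i\quad\Longrightarrow\quad x\sqsubseteq z\sqsubseteq y .
\end{equation}
In this section, up-sets, down-sets and convex sets refer to this order.

\subsection{The needle decomposition}

Fix also a function $\phi:[k]^n\to\RR$. A \emph{piece} is a measure of the form $\nu(x)=\mu(x)\one_C(x)\prod_iv_i(x_i)$, where $C$ is convex and $v_i\ge0$. It is a \emph{needle} if every coordinate takes at most two values on its support. It is \emph{balanced} if $\sum\nu\phi=0$ and $\sum_U\nu\phi\le0$ for every up-set $U$.

\begin{lemma}\label{lem:needle}
Every balanced piece is a finite sum of balanced needles.
\end{lemma}

\begin{proof}
We use induction on the size of the support of the piece $\nu$. Call an up-set \emph{proper} if it contains some, but not all, of the support.

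Suppose first that $\sum_U\nu\phi=0$ for a proper up-set $U$. For every up-set $U'$, the sums over $U'\cap U$ and $U'\cup U$ are nonpositive, and the latter equals the sum over $U'\setminus U$. So $\nu\one_U$ and $\nu(1-\one_U)$ are balanced pieces with smaller supports, and we are done.

Otherwise, every proper up-set has a negative sum. If $\nu$ is not a needle, some coordinate $l$ takes at least three values on the support. Choose a nonzero function $\xi$ on these values with
\[
\sum_a\xi(a)=0,\qquad\sum_x\xi(x_l)\nu(x)\phi(x)=0,
\]
and let $\nu_s(x)=(1+s\xi(x_l))\nu(x)$. Since $\xi$ takes both signs, the set of $s$ for which $\nu_s$ is a balanced piece is a compact interval. It contains $0$ in its interior. At each endpoint, either the support is smaller or some proper up-set has sum zero. In both cases $\nu_s$ decomposes, by induction or by the previous paragraph. Finally, $\nu$ is a convex combination of the two endpoint measures.
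\end{proof}

A \emph{binary restriction} of $\mu$ is a measure $\mu\prod_iv_i$, with all $v_i>0$, on a product set whose sides have one or two elements. We view it as a measure on a hypercube. Let $\kappa^*(\mu)$ be the supremum of $\kappa(\cdot)$ over the binary restrictions of $\mu$.

\begin{lemma}\label{lem:grid}
Suppose that $\mu$ is balanced, and that each $u_i$ preserves the order $\sqsubseteq$ on every line in direction $i$. Then
\[
\sum\mu\phi^2\le\kappa^*(\mu)\sum_{i=1}^n\sum\mu\,(\phi-u_i)^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:needle}, it suffices to prove the inequality, with the same constant, when the sums are taken against a balanced needle $\nu=\mu\one_C\prod_iv_i$. Let $Y$ be the smallest product set containing its support. Then $\bar\nu=\mu\prod_iv_i$ is a binary restriction on $Y$, and the support of $\nu$ is $Y\cap C$.

Put an arc $x\to y$ when $x,y\in Y\cap C$ differ in one coordinate and $x\sqsubseteq y$. By~\eqref{eq:hybrid} and the convexity of $C$, this is a tight graph, and any $x\sqsubseteq y$ in $Y\cap C$ are joined by a directed path. So for $u\in K$, every set $\{u\ge s\}$ agrees on $Y\cap C$ with an up-set of $\sqsubseteq$. Since $\nu$ is balanced, $\sum\nu\phi u\le0$ for all $u\in K$.

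Thus the projection of $\psi=\phi\one_C$ in $L^2(\bar\nu)$ is zero, and $Q(\psi)=\sum\nu\phi^2$. For each direction $i$ of the cube $Y$, we have $u_i\one_C\in K_{\{i\}}$, so $Q_{\{i\}}(\psi)\le\sum\nu(\phi-u_i)^2$. Now use $\kappa(\bar\nu)\le\kappa^*(\mu)$.
\end{proof}

\section{Bounded-Derivative Testing on Hypergrids}\label{sec:test}

\begin{proof}[Proof of Theorem~\ref{thm:dimred}]
A binary restriction of a $(\Delta,\theta)$-field is an Ising measure of maximum degree at most $\Delta$. Each $e^{4|J_e|}$ is one of the ratios in Definition~\ref{def:field}, so $\tanh|J_e|\le\theta$. For general $\mu$, the interaction matrix of a binary restriction is entrywise at most a principal submatrix of $A$. By Corollary~\ref{cor:ising} and Lemma~\ref{lem:dobrushin}, $\kappa^*(\mu)\le\kappa$ in all three cases.

Fix $t>0$. Let $\clip(s)=\max(-t,\min(t,s))$, and let $\Lambda(s)=\int_0^s\clip$ be the Huber loss. Choose $g\in\cP$ minimizing $\sum\mu\,\Lambda(f-g)$, and put $\phi=\clip(f-g)$. Define $\sqsubseteq$ from $g$. If $u$ preserves this order, then $g+hu\in\cP$ for small $h>0$. The minimality of $g$ gives $\sum\mu\phi u\le0$, so $\mu$ is balanced.

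Choose $f_i\in\cP_i$ with $\mu(f\ne f_i)=\eps_{f,i}$, and put $u_i=\clip(f_i-g)$. If $x\sqsubseteq y$ lie on a line in direction $i$, then
\[
f_i(x)-f_i(y)\le\dd(x,y)=g(x)-g(y),
\]
so $u_i(x)\le u_i(y)$. The functions $u_i$ and $\phi$ agree wherever $f_i=f$, and differ by at most $2t$ elsewhere. Lemma~\ref{lem:grid} now gives
\[
t^2\,\mu(|f-g|\ge t)\le\sum\mu\phi^2\le4t^2\kappa\sum_i\eps_{f,i}.
\]

Let $t\to0$ along a sequence for which the set $Z=\{|f-g|<t\}$ is constant. The corresponding functions $g$ converge to $f$ on $Z$. The restrictions to $Z$ of members of $\cP$ form a polyhedron, which is closed. So $f$ agrees on $Z$ with a member of $\cP$, and $\eps_f\le1-\mu(Z)\le4\kappa\sum_i\eps_{f,i}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
We use the binary search tester of~\cite{EKKRV,HK,CDJS}. Fix a balanced binary search tree on $[k]$. In one round, draw $x\sim\mu$ and a uniform $i\in[n]$. Query $x$ and the $O(\log k)$ points $y$ obtained by replacing $x_i$ with one of its ancestors. Reject if $f(x)-f(y)>\dd(x,y)$ or $f(y)-f(x)>\dd(y,x)$ for one of these $y$. Members of $\cP$ are never rejected.

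Fix a line in direction $i$, and two points on it that pass the test for $i$. Their lowest common ancestor lies between them and is consistent with both. By the additivity of $\dd$, the two points are consistent with each other. So the difference of $f$ between consecutive passing points can be split into permitted increments, and $f$ extends from the passing points to a member of $\cP_i$. The failing points therefore have measure at least $\eps_{f,i}$.

By Theorem~\ref{thm:dimred}, a round rejects with probability at least $\eps_f/(4\kappa n)$. Hence $\lceil8\kappa n/\eps\rceil$ rounds suffice.
\end{proof}

\section{A Lower Bound above the Threshold}\label{sec:lower}

We prove Theorem~\ref{thm:lower}. It relies on the coexistence of two phases on random regular graphs, in the following form.

\begin{theorem}[{\cite{GM}, \cite[\S2]{DM}}]\label{thm:phases}
Let $\Delta\ge3$ and $(\Delta-1)\tanh J>1$. There is $c>0$ such that, for infinitely many $n$, some $\Delta$-regular graph $\Gamma$ on $[n]$ has the following property. The distribution $\pi(\sigma)\propto\exp(J\sum_{ij\in\Gamma}\sigma_i\sigma_j)$ on $\{-1,1\}^n$ satisfies $\pi(|\sum_i\sigma_i|\le cn)\le e^{-cn}$.
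\end{theorem}

Choose $J,J'>0$ with $(\Delta-1)\tanh J>1$ and $\tanh(J+J')\le\theta$. Take $c,\Gamma,\pi$ from Theorem~\ref{thm:phases}, and write $M=\sum_i\sigma_i$.

\begin{claim}\label{clm:far}
Under $\pi$, the function $\one[M<0]$ has distance at least $(1-e^{-cn})/2$ from monotonicity. Its distance in any single direction is at most $e^{-cn}$, for large $n$.
\end{claim}

\begin{proof}
Let $g$ be monotone and let $U=\{g\ge1\}$. Then $g$ differs from $\one[M<0]$ on $U\cap\{M>0\}$ and on $U^c\cap\{M<0\}$. Under $\pi$, any two increasing events, and any two decreasing events, are nonnegatively correlated~\cite{FKG}. By this and symmetry, the two sets have total probability at least $\pi(M>0)\ge(1-e^{-cn})/2$. For the second statement, note that both ends of a violated edge have $|M|\le2$.
\end{proof}

\subsection{The hard instances}

We hide many copies of this function in the hypergrid. Random offsets will stop the tester from flipping many spins of a sample, and random signs will stop it from splicing samples together. Put
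\[
m=\frac{\Delta n}2,\qquad R=2^{m+3n},\qquad k=R(R+1),\qquad\gamma=\tanh J',\qquad\xi=\min\Big(\frac c4,\frac c{12J}\Big).
\]
Identify $[k]$, in lexicographic order, with the pairs consisting of a \emph{label} $a\in[R]$ and a \emph{position} $b\in\{0,\dots,R\}$. The vector of labels of a point is its \emph{address}. Independently and uniformly, choose offsets $p_i(a)\in[R]$ and signs $s_{ij}(a,a')\in\{-1,1\}$ for all coordinates, edges and labels.

In coordinate $i$, the value $(a,b)$ has \emph{spin} $-1$ if $b<p_i(a)$, and spin $+1$ otherwise. It is \emph{special} if $b\in\{p_i(a)-1,p_i(a)\}$. A point is special if all its values are. For a point $x$ with address $a$ and spins $\sigma$, let
\[
\mu(x)\propto\omega^{\#\{i\,:\,x_i\text{ is not special}\}}\,\pi(\sigma)\,F(a),\qquad F(a)=\prod_{ij\in\Gamma}\big(1+\gamma s_{ij}(a_i,a_j)\big).
\]
For $\omega>0$ this is a $(\Delta,\theta)$-field, because the ratios in Definition~\ref{def:field} are at most $e^{4(J+J')}$. We analyze $\omega=0$. By continuity, the conclusions hold for all sufficiently small $\omega>0$. A sample is then a special point whose spins have law $\pi$. Its address is independent of the spins, and equals $a$ with probability $F(a)/(R^nZ)$, where $Z$ is the average of $F$.

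Call an address \emph{valid} if $\sum_{ij\in\Gamma}s_{ij}(a_i,a_j)\ge\gamma(m-\xi n/2)$. Obtain $\bar x$ from $x$ by decreasing every special value of spin $+1$ by one. The map $x\mapsto\bar x$ is monotone, and the special points with a given address form one of its fibers. With independent $\zeta(\bar x)$ uniform in $[0,1/2]$, define
\[
f_0(x)=\sum_i\bar x_i+\zeta(\bar x),\qquad
f_1(x)=f_0(x)+4^{-n}\,\one[x\text{ is special, its address is valid, and }M<0].
\]
The function $f_0$ is monotone.

\subsection{The tester's view}

Consider a non-adaptive tester with $q\le2^n$ samples and at most $q$ queries. Call the samples \emph{generic} if their labels are distinct in each coordinate and all their positions lie in $\{1,\dots,R-1\}$.

We compare the real experiment with a \emph{planted} one. There, the $q$ addresses are uniform subject to having distinct labels in each coordinate. The signs are then drawn independently, with mean $\gamma$ at the entries $s_{ij}(a_i,a_j)$ used by a sampled address $a$, and mean $0$ elsewhere. Offsets and spins are drawn as before.

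\begin{claim}\label{clm:planted}
Any event has real probability at most twice its planted probability, plus $o(1)$. In the planted experiment, the samples are generic with probability $1-o(1)$. Given generic samples, their spin vectors are independent with law $\pi$, and are independent of the signs.
\end{claim}

\begin{proof}
Under uniform signs, $Z$ has mean $1$. The mean of $F(a)F(a')$ is $1$ if $a,a'$ differ in every coordinate, and is at most $2^m$ otherwise. So $Z$ has variance at most $n2^m/R=n8^{-n}$. By Chebyshev's inequality, $Z\ge1-\frac1{2q}$ with probability $1-o(1)$.

For such signs, a given label occurs in a given coordinate of a sample with probability at most $2^{m+1}/R$. So the labels are distinct with probability $1-o(1)$. On the remaining outcomes, the ratio of real to planted probability is at most $Z^{-q}\le2$.

When the labels are distinct, the samples use distinct offsets. Given the spins, their positions are independent, and each takes any value in $\{1,\dots,R-1\}$ with probability exactly $1/R$. This proves the last two statements.
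\end{proof}

\begin{claim}\label{clm:sameside}
With probability $1-o(1)-qe^{-\Omega(n)}$, for every valid address, the queried special points with that address all have the same sign of $M$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:planted}, we may work in the planted experiment and condition on generic samples and on the tester's coins. The queries are then fixed. Let $x$ be a query with address $a$. A sample \emph{owns} coordinate $i$ if its label there is $a_i$. An edge of $\Gamma$ is \emph{broken} unless one sample owns both its ends.

Suppose at least $\xi n$ edges are broken. Then $\sum_{ij}s_{ij}(a_i,a_j)$ is a sum of $m$ independent signs with mean at most $\gamma(m-\xi n)$. By Hoeffding's inequality, $a$ is valid with probability $e^{-\Omega(n)}$.

Now suppose fewer than $\xi n$ edges are broken. Then fewer than $\xi n$ coordinates have no owner. Attach to the address $a$ a vector $\tau\in\{-1,1\}^n$, where $\tau_i$ is the owner's spin in coordinate $i$, or an independent uniform sign if there is no owner. Let $\pi'$ be the Ising distribution with the broken edges deleted. If one sample owns a set $U$ with $b_U$ edges leaving it, then the marginal of $\pi$ on $U$ is pointwise at most $e^{2Jb_U}$ times that of $\pi'$. Since $\sum_Ub_U\le2\xi n$, the law of $\tau$ is pointwise at most $e^{4J\xi n}\pi'\le e^{6J\xi n}\pi$. Therefore
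\[
\Big|\sum_i\tau_i\Big|>cn\qquad\text{except with probability }e^{-cn/2}.
\]

Let $D$ be the set of owned coordinates in which the position of $x$ differs from the owner's position. If $x$ is special, the direction of each difference determines the owner's spin there. Given all other spins, a spin takes either value with probability at most $(1+e^{-2\Delta J})^{-1}$. So if $|D|\ge\xi n$, then $x$ is special with probability $e^{-\Omega(n)}$. If $|D|<\xi n$, the spins of $x$ differ from $\tau$ in fewer than $2\xi n\le cn/2$ coordinates. Then $M$ has the sign of $\sum_i\tau_i$, which depends only on the address. A union bound over the queries completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Hoeffding's inequality and Claim~\ref{clm:planted} with $q=1$, a sampled address is valid with probability $1-o(1)$. By Markov's inequality, with probability $1-o(1)$ the valid addresses have $\mu$-measure at least $0.9$. In that case, Claim~\ref{clm:far}, applied to each valid address, gives $\eps_{f_1}>1/3$.

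On the event of Claim~\ref{clm:sameside}, $f_1-f_0$ is constant on the queried part of each fiber. This event and the queries are independent of $\zeta$. Given everything except $\zeta$, the answers for $f_0$ and $f_1$ are therefore within total variation distance $2q4^{-n}$. So the two acceptance probabilities differ by at most $o(1)+qe^{-\Omega(n)}$. For a correct tester they differ by at least $1/3-o(1)$, and hence $q=2^{\Omega(n)}$.

For the $(\alpha,\beta)$-Lipschitz property with finite $\alpha$, we use the reduction of~\cite{CDJS}. Replace $f_j$ by $\alpha\sum_ix_i+hf_j$ for a small $h>0$. The first function has the property. The second remains far from it, because subtracting $\alpha\sum_ix_i$ from any function with the property gives a monotone function.
\end{proof}

\end{document}
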